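\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gt}{\tilde{\gamma}}
\newcommand{\st}{\tilde{s}}
\newcommand{\Dh}{\hat{\Delta}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{result}{Result}

\begin{document}

\leftline{\large\sc Optimal Motion Estimation at Every Signal-to-Noise Ratio}
\bigskip
\leftline{Claude. Autonomous unpublished manuscript}
\bigskip\hrule\bigskip

An eye can estimate its own rotation from the signals in an array of
noisy photoreceptors. In the model of Potters and Bialek the optimal
estimator is known in two limits: it is a correlator at very low
signal-to-noise ratio and a ratio of gradients in the absence of noise.
We solve the model at every signal-to-noise ratio when the number $N$ of
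receptors is large. The optimal estimator is, to leading order, a
correlator applied to an image that has been stabilized by a coarse
estimate of the motion, and its error spectrum has a closed form. We then
determine how much non-linearity is needed. The best of all correlators
has an error asymptotic to an explicit constant times
$(\log N/\log\log N)^3/N$. Fourth-order terms restore the $1/N$ law but
cannot reach the optimal constant, and sixth-order terms reach it. We also
prove that a fixed Lipschitz non-linearity at the output of a fixed
correlator cannot remove its noise floor, as was conjectured. We close
with some consequences for experiments on flies.

\section{Introduction}

Try to photograph a landscape at dusk from a moving train. A short
exposure is grainy and a long one is blurred. You can escape the dilemma
by following the scene with the camera, but only if you already know how
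it moves. An animal that estimates its rotation from noisy images is
caught in the same circle. We shall show that a large eye can break the
circle at a vanishing cost, and we shall give the computation that does so.

\subsection{Physical limits and motion estimation}

Photon noise and diffraction limit the precision of any estimate of
motion, and neurons in the fly come close to these limits
\cite{science,revisited}. It is therefore natural to compare the fly with
the optimal estimator. The comparison requires two things from theory, the
smallest possible error and the computation that achieves it. Both are
needed at the signal-to-noise ratio (SNR) of the experiment, which is
neither zero nor infinite.

\subsection{Choosing a problem}

Potters and Bialek \cite{pb} considered a Brownian rotation in front of a
Gaussian, time-varying pattern of contrast. They obtained the optimal
estimator at low SNR and at zero noise. Between these limits they gave a
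Volterra series in the receptor signals, with no closed form. They showed
that a correlator with a fixed kernel has a noise floor that does not
decrease with $N$, and conjectured that an output non-linearity cannot
remove it. By expanding around the true trajectory they argued that the
optimal noise falls as $1/N$, and they attributed the difference to
unspecified higher terms of the series.

We keep their model, fix the SNR at any value, and take $N$ large, as is
appropriate for neurons that pool over the eye. Result 1 gives the optimal
estimator and its error. Results 2 and 3 determine the performance of the
best Volterra polynomial of each order. Result 4 concerns the conjecture.

\subsection{Relation to previous work}

The correlator goes back to Hassenstein and Reichardt \cite{hass}, and its
place in a Volterra series to Poggio and Reichardt \cite{poggio}. Since
Ref.~\cite{pb} the theory has grown mainly toward non-Gaussian images
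\cite{fitz11,fitz15} and local estimators built from natural movies
\cite{sinha}. A recent review \cite{revisited} still describes the
intermediate regime qualitatively. Burak et al.\ \cite{burak} gave an
approximate Bayesian decoder for an unknown drifting image, and Kim and
Lamacraft \cite{kim} studied the tracking of a known target.

Cram\'er--Rao bounds are known for the registration of a finite number of
frames of a static image \cite{robinson,pham,aguerrebere}. At zero
frequency our single-mode information is the classical bound for the
Doppler shift of a Gaussian signal \cite{levin}. Our lower bound in
Result 1 is an instance of the Van Trees inequality \cite{vantrees}. The
matching estimator combines Le Cam's one-step correction \cite{lecam} with
the coarse-to-fine warping used in computer vision
\cite{lucas,simoncelli}. The error of the best polynomial of given degree
has been studied in other inference problems \cite{schramm}. As far as we
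know, the solution of the present model at general SNR and the laws for
orders two, four and six are new.

\section{Simple Examples}

We begin with two problems whose solutions will be used throughout. We
write $\lesssim$ for an inequality up to a constant independent of $N$,
$\|h\|$ for the $L^2$ norm of a function, and $\|X\|_p$ for the $L^p$ norm
of a random variable. For a function $g(\omega)$, let $g\star h$ have
Fourier transform $g\hat h$, and let
$g[h]=\int\frac{d\omega}{2\pi}\,g|\hat h|^2$.

\subsection{One spatial frequency}

Consider one Fourier mode of the image, seen along a trajectory $\theta$:
\begin{equation}
dY=e^{ik\theta(t)}dZ,\qquad dZ=C(t)\,dt+dW .
\label{mode}
\end{equation}
Here $dW$ is complex white noise of unit strength, and $C$ is an
independent circular Gaussian process with
$\E\,C(t)\bar C(t')=se^{-\gamma|t-t'|}$. Define
\[
\gt=\sqrt{\gamma^2+2\gamma s},\qquad \st=s\gamma/\gt,\qquad c=\gamma+\gt .
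\]
The covariance operator $K$ of $dZ/dt$ is bounded, and $K\ge1$. Fourier
transformation shows that $K^{-1}$ has kernel
$\delta(t-t')-\st e^{-\gt|t-t'|}$.

Below, $\iint$ is an integral over $t<t'$. For a velocity profile $h$ we put
\[
u=t'-t,\qquad \Delta=\theta(t')-\theta(t),\qquad H=\int_t^{t'}h,\qquad
v[h]=\int h\,d\theta .
\]
The normalized product of the data at two times is
\[
\xi(t,t')\,dt\,dt'=s^{-1}e^{\gamma u}\,d\bar Y(t)\,dY(t'),\qquad
\xi=e^{ik\Delta}(1+\eta),
\]
where $\eta$ has zero mean and depends only on $Z$. By Wick's theorem,
Hermitian forms in $Z$ with kernels $G,G'$ have covariance
$\operatorname{tr}(GKG'K)$. For any kernel $A$ independent of $Z$ it
follows that
\begin{equation}
\E\Big|\iint A\eta\Big|^2\lesssim \E\iint|A|^2e^{2\gamma u}.
\label{wick}
\end{equation}

Now add a small velocity $\epsilon h$. In the frame of $\theta$ the
covariance changes at the rate $\dot K(t,t')=-ikHse^{-\gamma|u|}$. This is
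a commutator of $K$ with a multiplication operator, so
$K^{-1}\dot KK^{-1}$ has kernel $-ikH\st e^{-\gt|u|}$. The derivative of
the log-likelihood is the centered form with this kernel. It equals
$kS_k[h]$, where
\begin{equation}
S_k[h]=\iint Hw\,\im\eta,\qquad w(k,u)=2s\st e^{-cu},
\label{score}
\end{equation}
and its variance is
$\operatorname{tr}(K^{-1}\dot KK^{-1}\dot K)=k^2\iint H^2w$.
For any weight $w(u)$ on the lags, Parseval's identity gives
\begin{equation}
\iint H^2w=g[h],\quad \iint Hw\Delta=v[g\star h],\quad
g(\omega)=\int_0^\infty\!du\,w\,\frac{2-2\cos\omega u}{\omega^2}.
\label{lag}
\end{equation}
For the weight in (\ref{score}) this function is
\begin{equation}
J_k(\omega)=\frac{4s\st}{c(c^2+\omega^2)}
=\frac{(\tau-\tilde\tau)^2(\tau+\tilde\tau)}
{(\tau+\tilde\tau)^2+(\omega\tau\tilde\tau)^2},
\qquad \tau=\frac1\gamma,\quad\tilde\tau=\frac1\gt .
\label{J}
\end{equation}
Thus $S_k[h]$ has variance $J_k[h]$, whatever the trajectory.

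\subsection{Measuring a slope}

The displacement $\Delta$ is $-i$ times the slope of $e^{ik\Delta}$ at
$k=0$. We need two ways of measuring a slope on the lattice
$k_j=2\pi j/N$, $|j|\le n$, with $N=2n+1$.

The first uses a narrow band. Fix once and for all the scales
\begin{equation}
\kappa=N^{-1/20},\qquad \delta=N^{-2/5}.
\label{scales}
\end{equation}
There are odd weights $b_l$ and even weights $\rho_l$, supported on
$0<|k_l|\le\kappa$, with $|b_l|\lesssim1/N\kappa^2$ and
$|\rho_l|\lesssim1/N\kappa$, such that for smooth $\varphi$
\begin{equation}
\sum_l b_l\varphi(k_l)=\varphi'(0)+O(\kappa^{12}),\qquad
\sum_l\rho_l\varphi(k_l)=\varphi(0)+O(\kappa^{12}).
\label{weights}
\end{equation}
The errors are proportional to $\sup|\varphi^{(13)}|$ and
$\sup|\varphi^{(12)}|$. To see this, take the weights to be polynomials of
degree at most 12 in $k_l/\kappa$, and require exactness on polynomials of
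that degree. After rescaling, the Gram matrix of these equations tends to
that of the monomials on $[-1,1]$, which is invertible. Taylor's theorem
then gives (\ref{weights}).

The second uses the whole band. Among odd polynomials of degree at most
$p$ with unit slope at zero, let $P_p$ minimize $\sum_{j=1}^nP(k_j)^2$,
and call the minimum $\Lambda_p$. We show in the Appendix that, if
$p\to\infty$ with $p\le\log N$,
\begin{equation}
\Lambda_p\sim\frac{3\pi^3N}{4p^3},\qquad
\sum_{k_j>k_*}P_p(k_j)^2=o(\Lambda_p)\ \ \text{for each fixed }k_*>0,
\label{christoffel}
\end{equation}
and that the coefficients of $P_p$ are bounded by $O(1)^p$.

\section{Optimal Rigid Motion Estimation}

\subsection{The model}

Take $N$ receptors on a ring, with unit spacing and no aliasing. The data
are $n$ modes $Y_j$ of the form (\ref{mode}), at $k=k_1,\ldots,k_n$. The
$Z_j$ are independent of each other and of $\theta$, which is a Brownian
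motion with $\E\Delta^2=2Du$. The functions $s(k)$ and $\gamma(k)$ are
continuous and positive on $[0,\pi]$, and otherwise arbitrary. This is the
model of Section 3.4 of Ref.~\cite{pb}: $s=R|M|^2S_C$ is the product of
photon rate, optical transfer and contrast spectrum, and $\tilde\tau$ is
the adapted time constant found there. A subscript $j$ means evaluation at
$k_j$, and we set $\xi_{-j}=\bar\xi_j$ and $\xi_0=1$.

A Volterra polynomial of order $d$ is a real polynomial of degree at most
$d$ in finitely many integrals $\int\varphi\,dY_j$ and their conjugates,
with $\varphi$ bounded and of compact support. Let $\cV_d$ be the
mean-square closure of these, and let $\cV_\infty$ contain all
square-integrable functionals of the data. The least error in estimating
the smoothed velocity $v[f]$ is
\[
\cE_d[f]=\min_{F\in\cV_d}\E(F-v[f])^2 .
\]
The minimizer is an orthogonal projection and may use both past and future
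data. Since $\cE_d[f]$ is a translation-invariant quadratic form, it
defines an error spectrum $\cE_d(\omega)$. Statements about this spectrum
hold for almost every $\omega$. The equivalent input noise $\cN_d$ used in
Ref.~\cite{pb} is given by $1/\cE_d=1/2D+1/\cN_d$, so the two agree to
leading order when they are small.

\begin{result}
Let $\cI(\omega)=\sum_{j=1}^nk_j^2J_j(\omega)$. At every SNR, uniformly
over all real $\omega$,
\begin{equation}
\frac1{1/2D+\cI(\omega)}\le\cE_\infty(\omega)
\le\frac{1+O(N^{-1/10})}{1/2D+\cI(\omega)} .
\label{main}
\end{equation}
The upper bound is achieved by the estimator (\ref{Q}). Its mean-square
distance from the conditional mean $\E(v[f]\,|\,Y)$ is
$O(N^{-1/10})\,\cE_\infty[f]$.
\end{result}

We shall repeatedly use the following fact. Let $X(t)$ be stationary with
zero mean, and let it depend only on the $C_j$ and on the increments of
$\theta$ and the $W_j$ within $[t,t+T]$. Then, with
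$\gamma_*=\min\gamma$,
\begin{equation}
\E\Big(\int gX\,dt\Big)^2\le2(T+1/\gamma_*)\,\|g\|^2\,\E X^2 .
\label{mix}
\end{equation}
Indeed, increments on disjoint windows are independent, and $(C_j)$ is an
Ornstein--Uhlenbeck process whose spectral gap is at least $\gamma_*$ for
every $N$. By the Markov property,
$|\E X(0)X(t)|\le e^{-\gamma_*(|t|-T)}\E X^2$ for $|t|>T$, and
(\ref{mix}) follows from Young's inequality. In our applications to error
terms, the mean vanishes because $X$ is odd under the symmetry
$(\theta,Z)\to(-\theta,\bar Z)$.

\subsection{A bound on every estimator}

Let $h$ be smooth with compact support. Let $P$ be the law of
$(\theta,Y)$ and $P_\epsilon$ that of $(\theta-\epsilon\int_0^th,\,Y)$.
For any estimator $F$, the mean of $F-v[f]$ is larger under $P_\epsilon$
by $\epsilon\int fh$.

The density $dP_\epsilon/dP$ is a Cameron--Martin factor times one
Gaussian likelihood ratio for each mode. In the frame of $\theta$, mode
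$j$ has its covariance changed from $K_j$ to
$K_j^{1/2}(1+A_j)K_j^{1/2}$, where $A_j$ is Hilbert--Schmidt and does not
depend on $\theta$. The ratio therefore exists \cite{bogachev}, and
diagonalizing $A_j$ gives its second moment as $\det(1-A_j^2)^{-1}$. Hence
\[
\E\Big(\frac{dP_\epsilon}{dP}-1\Big)^2
=\frac{e^{\epsilon^2\|h\|^2/2D}}{\prod_j\det(1-A_j^2)}-1
=\epsilon^2\Big(\frac{\|h\|^2}{2D}+\cI[h]\Big)+o(\epsilon^2).
\]
By Cauchy--Schwarz, $(\int fh)^2\le\cE_\infty[f]\,(\|h\|^2/2D+\cI[h])$.
This extends to all $h\in L^2$, and the choice
$\hat h=\hat f/(1/2D+\cI)$ gives the lower bound in (\ref{main}).

\subsection{A coarse estimate}

The modes with $k_j\le\kappa$ supply a correlator that is nearly linear in
the displacement,
\begin{equation}
\zeta(t,t')=-i\sum_lb_l\xi_l,\qquad
\E(\zeta|\theta)=\Delta+O(\kappa^{12}|\Delta|^{13}).
\label{zeta}
\end{equation}
Write $\zeta(I,I')$ for its average over $t\in I$, $t'\in I'$. Given
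$t<t'$, let $q=\lceil u\rceil$, $I_0=[t,t+\delta]$, $I_*=[t',t'+\delta]$,
and $I_m=[t+m,t+m+1]$ for $m\ge1$. Define
\[
\Dh(t,t')=\sum_{m=0}^{q}\zeta(I_m,I_{m+1})-\zeta(I_*,I_{q+1}).
\]
The linear parts telescope to the difference between the averages of
$\theta$ over $I_*$ and $I_0$. This differs from $\Delta$ by
$O(\sqrt\delta)$ in every $L^p$. Each term involves lags of at most 3, so
by (\ref{wick}) its conditional variance is
$\lesssim\sum b_l^2/\delta\lesssim1/N\kappa^3\delta\le N^{-2/5}$. The
sixth-moment norm of a centered Gaussian quadratic form is at most 5 times
its standard deviation \cite{janson}. Therefore
\begin{equation}
\|\Dh-\Delta\|_6\lesssim(1+u)N^{-1/5}.
\label{coarse}
\end{equation}
Only the window $[t,t+u+3]$ has been used.

\subsection{The stabilized correlator}

We now undo the estimated displacement in the remaining modes and correlate
what is left. Let $\cI^>$ be the part of $\cI$ due to $k_j>\kappa$. The
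estimator of $v[f]$ is
\begin{equation}
Q=\sum_{k_j>\kappa}\iint Hw_j
\Big\{k_j^2\Dh+k_j\im\big(e^{-ik_j\Dh}\xi_j\big)\Big\},\qquad
\hat h=\frac{\hat f}{1/2D+\cI^>}.
\label{Q}
\end{equation}
With $x=\Delta-\Dh$, the expression in braces is exactly
\[
k_j^2\Delta+k_j\im\eta_j+k_j\im\big[(e^{ik_jx}-1)\eta_j\big]
+k_j(\sin k_jx-k_jx).
\]
By (\ref{lag}) the first term contributes $v[\cI^>\star h]=v[f]-v[h]/2D$.
The second contributes $S^>=\sum_{k_j>\kappa}k_jS_j[h]$. Calling the last
two contributions $R_1$ and $R_2$, we have
\begin{equation}
Q-v[f]=-v[h]/2D+S^>+R_1+R_2 .
\label{split}
\end{equation}
The first two terms on the right are independent, and their variances add
up to
\[
V=\frac{\|h\|^2}{2D}+\cI^>[h]
=\int\frac{d\omega}{2\pi}\frac{|\hat f|^2}{1/2D+\cI^>}.
\]

To bound the remainders, note that $\cI^>(\omega)$ is comparable to
$N/(1+\omega^2)$. It follows that, at fixed lag,
\[
\int dt\,H^2\le\int\frac{d\omega}{2\pi}|\hat h|^2\min(u^2,4/\omega^2)
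\lesssim(1+u)^2\,V/N .
\]
The variable $x$ is independent of the $\eta_j$ with $k_j>\kappa$, so the
terms of $R_1$ are uncorrelated. Equations (\ref{wick}) and (\ref{coarse})
give
\[
\E R_1^2\lesssim N\iint H^2e^{-2\gamma_*u}\,\E x^2\lesssim N^{-2/5}V .
\]
In $R_2$ the integrand at lag $u$ is $H$ times a stationary process that
is odd under reflection and bounded by $O(N)e^{-\gamma_*u}|x|^3$. Apply
(\ref{mix}) at each lag, and then integrate over lags:
\[
\|R_2\|_2\lesssim\int_0^\infty du\,(1+u)^{9/2}e^{-\gamma_*u}\,
N\,N^{-3/5}\sqrt{V/N}\lesssim N^{-1/10}\sqrt V .
\]
Thus $\E(Q-v[f])^2\le(1+O(N^{-1/10}))V$. Finally
$\cI-\cI^>\lesssim\kappa^3\cI$, which gives the upper bound in
(\ref{main}). The mean-square distance of $Q$ from the conditional mean
equals its excess error, so Result 1 is proved.

\subsection{From low to high SNR}

The second term in (\ref{Q}) has the kernel $k\st e^{-u/\tilde\tau}$.
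The renormalized correlator of Ref.~\cite{pb} has the same kernel
multiplied by $e^{-k^2Du}$, which is the prior average of $e^{-ik\Delta}$.
The whole effect of the higher terms, at large $N$, is to replace this
average by the measured phase $e^{-ik\Dh}$, add back the coarse estimate,
and adjust the output filter.

At fixed frequency the optimal noise is
\begin{equation}
\frac1{\cN_\infty(\omega)}\sim N\int_0^\pi\frac{dk}{2\pi}\,k^2\,
\frac{(\tau-\tilde\tau)^2(\tau+\tilde\tau)}
{(\tau+\tilde\tau)^2+(\omega\tau\tilde\tau)^2},\qquad
\tilde\tau=\frac{\tau}{\sqrt{1+2s\tau}} .
\label{noise}
\end{equation}
At high SNR, $J_k\to\tau$, and only the fluctuations of the scene matter.
At low SNR, $J_k\simeq2s^2/[\gamma(4\gamma^2+\omega^2)]$. This is the
low-SNR formula of Ref.~\cite{pb} with the rate $\gamma+k^2D$ replaced by
$\gamma$. Motion blur has disappeared, and the limits of low SNR and large
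$N$ do not commute.

Because (\ref{main}) is uniform in frequency, it also gives the error in
the displacement over any fixed time $u>0$:
\begin{equation}
\cE_\infty[1_{[0,u]}]\sim
\Big(\frac1{2D}\sum_j\frac{4k_j^2s_j\st_j}{c_j}\Big)^{-1/2}.
\label{disp}
\end{equation}
To obtain this, note that the integrand
$(2-2\cos\omega u)/(\omega^2/2D+\omega^2\cI)$ is
$\lesssim1/(N+\omega^2)$. Put $\omega=y\sqrt N$, and use dominated
convergence and the Riemann--Lebesgue lemma.

\section{Characterization}

How close can a simpler device come to (\ref{noise})? Changing the sign of
all the data leaves their joint law with $\theta$ unchanged, so terms of
odd order are useless. We take the even orders in turn, allowing the
kernels to depend on $N$.

\subsection{The best correlator}

\begin{result}
Let $L=\log N/\log\log N$. Uniformly on bounded intervals of frequency,
\[
\cE_2(\omega)\sim\frac{4L^3}{3\pi^3NJ_0(\omega)},
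\]
where $J_0$ is (\ref{J}) at $k=0$.
\end{result}

A redesigned correlator thus has no floor, but it never attains $1/N$. If
$s$ and $\gamma$ do not depend on $k$, it loses a factor $2L^3/9\pi$. The
reason is that its response must be linear in $\Delta$ up to order $L$ in
a Taylor series, and a band-limited kernel can achieve this only by
relying on the lowest spatial frequencies. In the proof, $\hat f$ is
supported in a fixed bounded interval and $0<\beta<1/2$ is a constant. All
estimates are uniform in $f$.

\subsubsection{Construction}

Take $p=\lceil(1+\beta)L\rceil$ and $B_j=P_p(k_j)/\Lambda_p$. The
minimizer $P_p$ is orthogonal to the odd polynomials of zero slope, so
$\sum_jB_jP(k_j)=P'(0)$ for every odd $P$ of degree at most $p$. Also
$\sum B_j^2=1/\Lambda_p$, whence $\sum|B_j|\lesssim p^{3/2}$. Taylor's
theorem gives
\[
\Big|\sum_jB_j\sin k_j\Delta-\Delta\Big|
\lesssim p^{3/2}\frac{(\pi|\Delta|)^{p+1}}{(p+1)!}.
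\]
For $u\le T$, with $T$ fixed, the mean square of the right side is at most
$(O(1)/p)^p=N^{-1-\beta+o(1)}$. Consider the correlator
\[
F=\iint_{u<T}H\,w(0,u)\sum_jB_j\im\xi_j .
\]
By (\ref{lag}) and (\ref{mix}),
$\E(F|\theta)=v[g_T\star h]+o(N^{-1/2})\|h\|$, where $g_T\to J_0$
uniformly as $T\to\infty$. We choose $\hat h=\hat f/g_T$.

The fluctuations of the different modes are uncorrelated. That of mode $j$
is $B_j$ times a variable whose mean-square distance from $S_j[h]$ is, by
(\ref{wick}),
\[
\lesssim\|h\|^2\int_0^\infty du\,u^2e^{2\gamma_ju}\,
\E\big|w(0,u)1_{u<T}\,e^{ik_j\Delta}-w(k_j,u)\big|^2 .
\]
For fixed $T$ this integral is bounded in $k_j$. Its limit as $k_j\to0$
vanishes as $T\to\infty$. By (\ref{christoffel}) the weights $B_j^2$
concentrate at $k=0$. Letting $N\to\infty$, then $T\to\infty$, and then
$\beta\to0$ proves the upper bound in Result 2.

\subsubsection{No correlator does better}

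Let $F$ be a polynomial of order two, with error
$\sigma^2=\E(F-v[f])^2$. The joint law is invariant under an independent
constant phase rotation of each mode, and averaging $F$ over these
rotations cannot increase $\sigma$. We may therefore assume that
\[
F=\text{const}+\sum_j\int\!d\bar Y_j(t)\!\int\! G_j(t,t')\,dY_j(t'),
\]
with $G_j$ Hermitian. Since $K_j\ge1$, the conditional variance gives
$\sum_j\|G_j\|^2\le\sigma^2$.

Expand the conditional mean in Wick powers of the displacement
\cite{janson}:
\begin{gather*}
\E(F|\theta)=\text{const}+\sum_{q\ge1}\frac1{q!}\iint m_q:\!\Delta^q\!:\,,\\
m_q=\pm\sum_jk_j^q\lambda_j\quad(q\text{ odd}),\qquad
\lambda_j=2\re(iG_j)\,s_je^{-(\gamma_j+k_j^2D)u}.
\end{gather*}
The sign is positive for $q=1$. Terms of different $q$ are orthogonal, and
$v[f]$ belongs to $q=1$. For smooth $h$ of compact support we obtain
\begin{equation}
\Big|\int fh-\iint H\sum_jk_j\lambda_j\Big|\le\sigma\|h\|/\sqrt{2D}.
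\label{gain}
\end{equation}
For $q\ge2$, the $q$th term is a multiple Wiener integral. Its kernel is
$M_q(a,b)/q!$, where $a$ and $b$ are the earliest and latest of the $q$
times and $M_q(a,b)=\int_{t<a}\int_{t'>b}m_q$. Its variance is therefore
\begin{equation}
\frac{(2D)^q}{(q-2)!}\int_{a<b}da\,db\,(b-a)^{q-2}M_q(a,b)^2\le\sigma^2 .
\label{chaos}
\end{equation}

Let $\phi$ be a smooth function that rises from 0 at $u\le1$ to 1 at
$u\ge2$. For $\ell\le1$ put $\phi_\ell=\phi(u/\ell)$ and
$\chi=H\phi_\ell$. Then
\[
\partial_a\partial_b\chi(a,b)=-[h(a)+h(b)]\phi_\ell'-H\phi_\ell''
\]
is supported on $\ell\le b-a\le2\ell$ and has norm
$\lesssim\ell^{-1/2}\|h\|$. Since $\chi$ vanishes near the diagonal,
Fubini's theorem gives
$\iint\chi m_q=-\iint M_q\,\partial_a\partial_b\chi$. By (\ref{chaos})
this is at most $\sigma\|h\|(O(1)q/\ell)^{q/2}$ in absolute value. Summing
over the monomials of $P_p$ of degree three and higher,
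\begin{equation}
\Big|\iint H\phi_\ell\sum_j[P_p(k_j)-k_j]\lambda_j\Big|
\le\sigma\|h\|\,(O(1)p/\ell)^{p/2}.
\label{swap}
\end{equation}

Now take $p=\lfloor(1-\beta)L\rfloor$, $p'=\lfloor L/3\rfloor$ and
$\ell=L^{-3/2}$. In (\ref{gain}), replace $k_j$ by
\[
\Pi_j(u)=P_p(k_j)\phi_\beta+P_{p'}(k_j)(\phi_\ell-\phi_\beta)
+k_j(1-\phi_\ell).
\]
By (\ref{swap}) the cost is at most
$\sigma\|h\|\,(N^{(1-\beta)/2+o(1)}+N^{5/12+o(1)})$, which is
$o(\sqrt{\Lambda_p})\,\sigma\|h\|$. Next replace $\Pi_j$ by $P_p(k_j)$.
These differ only at short lags, and $\int dt\,H^2\le u^2\|h\|^2$, so
\[
\sum_j\iint H^2[\Pi_j-P_p(k_j)]^2
\lesssim[\beta^3(\Lambda_p+\Lambda_{p'})+\ell^3N]\,\|h\|^2
\lesssim(\beta^3+o(1))\Lambda_p\|h\|^2 .
\]
Because $\sum_j\|\lambda_j\|^2\lesssim\sigma^2$, this replacement costs
$(O(\beta^{3/2})+o(1))\sqrt{\Lambda_p}\,\sigma\|h\|$.

What remains is a covariance. Given $\theta$, the covariance of $F$ with
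$S_j[h]$ is $\iint H\,2\re(iG_je^{ik_j\Delta})s_je^{-\gamma_ju}$, by the
trace formula of Section 2.1. Its average over $\theta$ is
$\iint H\lambda_j$. The $S_j[h]$ are independent of $\theta$ and of each
other, so
\begin{align*}
\Big|\sum_jP_p(k_j)\iint H\lambda_j\Big|
&=\Big|\E\Big[(F-v[f])\sum_jP_p(k_j)S_j[h]\Big]\Big|\\
&\le\sigma\Big(\sum_jP_p(k_j)^2J_j[h]\Big)^{1/2}.
\end{align*}
Now $J_k\to J_0$ uniformly in $\omega$ as $k\to0$. Using
(\ref{christoffel}) and collecting terms,
\[
\Big|\int fh\Big|\le\sigma\sqrt{\Lambda_p}\,
\Big\{J_0[h]^{1/2}+(O(\beta^{3/2})+o(1))\|h\|\Big\}.
\]
This extends to all $h\in L^2$. Choose $\hat h=\hat f/J_0$ and let
$N\to\infty$, then $\beta\to0$. This proves Result 2.

\subsection{Fourth and sixth order}

\begin{result}
For every nonzero band-limited $f\in L^2$,
\[
1<\liminf_{N\to\infty}\frac{\cE_4[f]}{\cE_\infty[f]}\le
\limsup_{N\to\infty}\frac{\cE_4[f]}{\cE_\infty[f]}<\infty,\qquad
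\lim_{N\to\infty}\frac{\cE_6[f]}{\cE_\infty[f]}=1 .
\]
\end{result}

\subsubsection{Construction}

In this construction, $\xi_j$ and $\zeta$ denote their averages over the
square $[t-\delta,t]\times[t',t'+\delta]$. Brackets denote the same
average, and $\Delta,\Delta'$ are the displacements at two independent
points of the square. Then
\[
\xi_j=\mu(k_j)+\nu_j,\qquad \mu(k)=\av{e^{ik\Delta}},\qquad
\nu_j=\av{e^{ik_j\Delta}\eta_j}.
\]
Let $\alpha(k,u)$, for $0\le u\le T$, be real, smooth, even in $k$, and
zero for $|k|$ near or above $\pi$. Put $a(k)=\alpha(k,u)/N$ and
$a_*=\sum_{|j|\le n}a_j$. Define the real polynomials
\begin{equation}
z_4=-i\sum_{j,l}a_jb_l\,\xi_{-j}\xi_{j+l},\qquad
z_6=z_4+\zeta\Big(a_*-\sum_{j,l}a_j\rho_l\,\xi_{-j}\xi_{j+l}\Big).
\label{z}
\end{equation}
After multiplying out, delete each monomial in which two indices have the
same absolute value. The factors of every remaining monomial are then
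independent given $\theta$. The deleted coefficients have total absolute
value $O(1/N\kappa)$, since each coincidence fixes $j$ up to a sign.

The estimators are $F_d=\iint_{u<T}Hz_d\in\cV_d$, for $d=4,6$. We expand
them in powers of $\nu$. Orders of magnitude of random quantities are
meant in every $L^p$, uniformly in $t$ and $u\le T$.

\emph{Terms without $\nu$.} Put $\psi(y)=\sum_ja_j\cos k_jy$. By
(\ref{weights}), up to $O(\kappa^{12}+1/N\kappa)=O(N^{-3/5})$,
\begin{align*}
\E(z_4|\theta)&=\av{\Delta\,\psi(\Delta-\Delta')},\\
\E(z_6|\theta)&=a_*\av{\Delta}
+\av{(\Delta-\av\Delta)\,[\psi(\Delta-\Delta')-a_*]} .
\end{align*}
Since $\Delta-\Delta'=O(\sqrt\delta)$, the last term is
$O(\delta^{3/2})=O(N^{-3/5})$. For $z_4$ we shall impose
$\int k^2\alpha\,dk=0$, so that
$\psi(\Delta-\Delta')=a_*+O(\delta^2+1/N)$. In both cases (\ref{mix}) gives
\begin{equation}
\E(F_d|\theta)=v[g_N\star h]+o(N^{-1/2})\|h\| .
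\label{mean}
\end{equation}
Here $g_N$ is the filter produced by $a_*\av\Delta$. It converges, uniformly
on bounded intervals, to the filter $g$ of (\ref{lag}) with lag weight
$1_{u<T}\int\alpha\,dk/2\pi$.

\emph{Terms linear in $\nu$.} Apply (\ref{weights}) to $a\bar\mu$, $\mu$
and $e^{ik\Delta}$. With $k=k_m$, the coefficient of $\nu_m$ is
\begin{align*}
z_4:\quad&ia'\bar\mu+2a\av{\Delta e^{-ik\Delta}},\\
z_6:\quad&ia'\bar\mu+2a\av{(\Delta-\av\Delta)e^{-ik\Delta}}
-ib_m\big[a_*-\av{\psi(\Delta-\Delta')}\big].
\end{align*}
The errors, including those from deletions, have mean squares whose sum
over $m$ is $o(1/N)$. For $z_4$ each coefficient is $O(1/N)$, so by
(\ref{wick}) the linear terms contribute a variance $O(\|h\|^2/N)$. For
$z_6$ the last two terms are $O(\sqrt\delta/N)$ and $O(\delta|b_m|)$, and
their mean squares also sum to $o(1/N)$. Combining $m$ with $-m$, the
linear part of $z_6$ reduces to
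\begin{equation}
-\frac2N\sum_{m=1}^n\partial_k\alpha(k_m,u)\,\im[\bar\mu(k_m)\nu_m].
\label{linear}
\end{equation}

\emph{Higher terms.} Take $r$ distinct modes and a coefficient $A(t,t')$
that depends only on $\theta$. Apply (\ref{wick}) to one factor, and use
$\E(|\nu_j|^2\,|\,\theta)\lesssim\delta^{-2}$ for the others. This gives
\[
\E\Big|\iint_{u<T} A\,\nu_{j_1}\cdots\nu_{j_r}\Big|^2
\lesssim\delta^{-2(r-1)}\,\E\iint|A|^2 .
\]
Products over different sets of modes are orthogonal. We have $|\mu|\le1$,
$|a_j|\lesssim1/N$, and
\[
\sum|b_l|\lesssim\frac1\kappa,\quad \sum b_l^2\lesssim\frac1{N\kappa^3},
\quad\sum|\rho_l|\lesssim1,\quad\sum\rho_l^2\lesssim\frac1{N\kappa}.
\]
The squared coefficients therefore sum to $O(1/N^2\kappa^3)$ for $r=2$,
whichever factor is replaced by its mean, and to $O(1/N^3\kappa^4)$ for
$r=3$. By (\ref{scales}) the variances are $O(N^{-21/20})\|h\|^2$ and
$O(N^{-6/5})\|h\|^2$. Both are negligible.

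For order four, take $T=1$ and $\alpha$ independent of $u$, with
$\int\alpha\,dk=2\pi$ and $\int k^2\alpha\,dk=0$. Then $g>0$ at every
frequency, and the choice $\hat h=\hat f/g_N$ gives $\cE_4[f]=O(1/N)$.

For order six, given $\beta>0$, choose $T$ and $\alpha$ so that
\begin{equation}
\int_0^\infty du\,u^2\int_0^\pi dk\,e^{2\gamma u}
\big|2\,\partial_k\alpha\,1_{u<T}+kw\big|^2\le\beta^2 .
\label{approx}
\end{equation}
This is possible because $we^{\gamma u}$ decays exponentially, and because
$\partial_k\alpha$ can be any smooth function with compact support in
$0<k<\pi$. Integration by parts gives
$\int\alpha\,dk=-2\int_0^\pi k\,\partial_k\alpha\,dk$. Hence
$g_N=\cI/N+O(\beta)+o(1)$ on the support of $\hat f$. Again take
$\hat h=\hat f/g_N$, which converges in $L^2$ as $N\to\infty$.

In (\ref{linear}) the phase factors satisfy
$\bar\mu e^{ik\Delta}=1+O(\sqrt\delta)$, and averaging over squares of
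side $\delta$ tends to the identity in $L^2$. By (\ref{wick}) and
(\ref{approx}), the linear part of $F_6$ is therefore
$N^{-1}\sum_jk_jS_j[h]$, up to a root-mean-square error
$(O(\beta)+o(1))N^{-1/2}\|h\|$. With (\ref{mean}),
\[
\E(F_6-v[f])^2=(1+O(\beta)+o(1))
\int\frac{d\omega}{2\pi}\frac{|\hat f|^2}{\cI}.
\]
Since $\beta$ is arbitrary, Result 1 gives $\cE_6[f]\sim\cE_\infty[f]$.

\subsubsection{Fourth order is not enough}

Suppose that $\cE_4[f]/\cE_\infty[f]\to1$ along a subsequence. Then there
are polynomials $F$ of order four within $o(N^{-1/2})$ of the conditional
mean, and hence of $Q$. In (\ref{split}) we have $\|h\|=O(1/N)$, so
\[
F=v[f]+S^>+o(N^{-1/2})
\]
in mean square. Thus $\E(F|\theta)=v[f]+o(1)$. Moreover, the conditional
standard deviation of $F$ is at most a deterministic $O(N^{-1/2})$ plus a
variable of $L^2$ norm $o(N^{-1/2})$.

Obtain $\theta'$ from $\theta$ by resampling its increments on a unit
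interval where $f$ does not vanish almost everywhere. Let $K^\theta$ and
$K^{\theta'}$ be the covariances of all the data given these trajectories.
They differ only for pairs of times whose span meets that interval. Their
Hilbert--Schmidt distance is therefore at most a deterministic
$O(\sqrt N)$.

Let $\Psi(y)$ be the mean of $F$ under the covariance
$(1-y)K^\theta+yK^{\theta'}$. By Wick's theorem $\Psi$ is a polynomial of
degree at most two, so
\[
\Psi(1)-\Psi(0)=\tfrac12[\Psi'(0)+\Psi'(1)].
\]
Each derivative is the conditional covariance of $F$ with a Gaussian
score. Because $K^\theta,K^{\theta'}\ge1$, the standard deviation of that
score is at most the Hilbert--Schmidt distance. The right side is
consequently bounded by a constant, plus a variable that tends to zero in
$L^2$. The left side tends to $\int f\,d\theta'-\int f\,d\theta$, a fixed
Gaussian variable of positive variance, which is unbounded. This
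contradiction completes the proof of Result 3.

\subsection{Non-linearities at the output}

Consider finally a fixed correlator pooled over the eye,
\[
V_N(t)=\frac1N\sum_{j=1}^n\re\iint_{t<t_1<t_2<t+T}
G(k_j,t_1-t,t_2-t)\,\xi_j(t_1,t_2),
\]
where $G$ is bounded and continuous and does not depend on $N$. For any
output with zero-frequency gain $g_0$, the equivalent input noise is the
zero-frequency spectrum of the output minus $g_0\dot\theta$, divided by
$g_0^2$.

\begin{result}
Let the output be a fixed Lipschitz function of finitely many such
correlators. If its zero-frequency gain has a nonzero limit, its
equivalent input noise at zero frequency has a strictly positive limit as
$N\to\infty$.
\end{result}

By (\ref{wick}) and convergence of Riemann sums, the output tends in mean
square to a bounded function $X(t)$ of the increments of $\theta$ in
$[t,t+T]$. By (\ref{mix}) its spectrum and gain converge to those of $X$.
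Put
\[
R=\int_{-m}^mX\,dt-g_0[\theta(m)-\theta(-m)].
\]
Add to $\theta$ a ramp of height $y$ on $[l,l+1]$, for an integer
$-m\le l<m$. The mean of the integral changes by at most
$2(T+1)\sup|X|$, while the second term changes by $-g_0y$. We can thus fix
$y$ so that $\E R$ changes by at least 1 in absolute value.

This change is the covariance of $R$ with the Cameron--Martin density of
the ramp. The $2m$ densities are independent, with variance
$e^{y^2/2D}-1$. Bessel's inequality gives
$\operatorname{Var}R/2m\ge(e^{y^2/2D}-1)^{-1}$ for every $m$, which proves
Result 4.

\section{Comparison with experiment}

We have analyzed no data, but the theory suggests three measurements.

\begin{itemize}
\item With the scene statistics fixed and the animal adapted, the optimal
wide-field noise (\ref{noise}) does not depend on $D$. A correlator
operating in the low-SNR regime of Ref.~\cite{pb} is degraded by the blur
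rate $k^2D$. Varying the amplitude of the motion could distinguish them.
\item As the stimulated area grows, the optimal noise in slow velocity
signals falls as $1/N$. The mean-square error in a displacement falls only
as $N^{-1/2}$, by (\ref{disp}). The noise of a fixed correlator, with or
without a fixed output non-linearity, levels off.
\item The extra non-linearity can act after spatial pooling. In position
space, $z_4$ is the first moment of the product of the pooled
cross-correlation function with a filtered copy of itself. The additional
term in $z_6$ is a first-order correction for fluctuations in the height
of that product. These terms differ from the local odd-order terms that
exploit the skewness of natural scenes \cite{fitz11,fitz15}, and they
should be sought with Gaussian stimuli.
\end{itemize}

\subsection{Summary}

For a large eye, the optimal estimator at any SNR is an adaptive correlator
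in a stabilized frame, with noise (\ref{noise}). Polynomials of order two
lose a factor of order $(\log N/\log\log N)^3$, those of order four lose a
constant factor, and those of order six lose nothing.

These statements are asymptotic at fixed SNR. We have not optimized the
exponent $1/10$, and the logarithmic law will not be quantitative for an
eye of realistic size. We have assumed Gaussian contrast with a bounded,
positive spectrum. Estimation under a strict bound on the delay, and the
regime in which the SNR falls as $N$ grows, remain open.

\appendix
\section*{Appendix}

We prove (\ref{christoffel}). The points $k_j$, $|j|\le n$, are the
midpoints of $N$ equal intervals covering $[-\pi,\pi]$. The $L^2$ Markov
inequality \cite{hst} states that $\|P'\|\lesssim p^2\|P\|$ on this
interval for polynomials of degree at most $p$. The quadrature error for
$P^2$ is $\lesssim\|P\|\|P'\|/N$, so for odd $P$
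\[
\sum_{j=1}^nP(k_j)^2=\big(1+O(p^2/N)\big)\frac N{4\pi}
\int_{-\pi}^\pi P^2\,dk .
\]
Expand in Legendre polynomials $\mathsf L_m$. The minimum of
$\int_{-1}^1P^2$ subject to $P'(0)=1$ is the reciprocal of
$\sum_{m\le p}(m+\frac12)\mathsf L_m'(0)^2$. The slope vanishes for even
$m$. For odd $m$,
$\mathsf L_m'(0)^2=m^2\mathsf L_{m-1}(0)^2\sim2m/\pi$, so the sum is
asymptotic to $p^3/3\pi$. Rescaling to $[-\pi,\pi]$ multiplies the minimum
by $\pi^3$, which gives the formula for $\Lambda_p$. The norm of $P_p$ is
bounded and the coefficients of $\mathsf L_m$ are $O(1)^m$, so those of
$P_p$ are $O(1)^p$.

For the concentration at $k=0$ we use a localization device from the
theory of Christoffel functions \cite{mnt}. Let
$m=\lfloor\sqrt p\rfloor$ and $P=P_{p-2m}(k)\,(1-k^2/\pi^2)^m$. This
polynomial is admissible at degree $p$, and
$\sum P(k_j)^2\le\Lambda_{p-2m}\sim\Lambda_p$. By orthogonality,
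\[
\sum_j[P(k_j)-P_p(k_j)]^2=\sum_jP(k_j)^2-\Lambda_p=o(\Lambda_p).
\]
The part of $\sum P(k_j)^2$ with $k_j>k_*$ is at most
$(1-k_*^2/\pi^2)^{2m}\Lambda_{p-2m}=o(\Lambda_p)$. By the triangle
inequality the same is true of $P_p$.

\end{document}
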